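\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\vfi}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The least gradient problem with data on an arc]{An elementary existence proof for the planar least gradient problem with data on an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G\'orny, Rybka and Sabra: the least gradient problem in a strictly convex planar domain, with bounded continuous data on a boundary arc, has a solution which is continuous up to that arc. For piecewise constant data, we read off a solution from the multipliers of a finite linear program. General data are reached by an Arzel\`a--Ascoli argument. We use neither the theory of sets of finite perimeter nor minimal surfaces.
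\end{abstract}

\maketitle

\section{Introduction}

This note concerns the least gradient problem
\begin{equation}\label{LG}
 \min\left\{\int_\Omega |Du|:\ u\in BV(\Omega),\ T_\Gamma u=f\right\},
\end{equation}
where $\Omega\subset\R^2$ is bounded and strictly convex, $\Gamma\subsetneq\partial\Omega$ is an open arc, and $T_\Gamma u$ is the trace of $u$ on $\Gamma$. No condition is imposed on $\Upsilon=\partial\Omega\setminus\Gamma$.

G\'orny, Rybka and Sabra, \cite[Theorem 3.1]{GRS}, showed that \eqref{LG} has a solution in $C(\Omega\cup\Gamma)$ if $\Upsilon$ is smooth and $f$ is bounded and continuous, with one-sided limits at the ends of $\Gamma$. We reprove this result as Theorem \ref{main}. Our argument needs neither the smoothness of $\Upsilon$ nor the one-sided limits.

The proof in \cite{GRS} adapts the construction of Sternberg, Williams and Ziemer, \cite{SWZ}. Each superlevel set is found as a perimeter minimizer of largest area. These sets are ordered with the help of a boundary lemma from \cite{SWZ}, the regularity theory and the maximum principle for minimal surfaces, and an orthogonality condition on $\Upsilon$. They are then assembled by the coarea formula. Later G\'orny, \cite{G1}, treated a much more general, anisotropic problem. He minimizes a relaxed functional, recovers the trace by a barrier argument modeled on \cite{JMN}, and again derives continuity from a maximum principle for minimal surfaces.

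Another approach grew out of the link, found in \cite{GRS}, between \eqref{LG} and a minimal flow problem. Dweik and Santambrogio, \cite{DS}, recast the case $\Gamma=\partial\Omega$ as optimal transport between the positive and negative parts of $\partial f/\partial\tau$, and G\'orny, \cite{G2}, related the two dual problems. Dweik, \cite{D}, showed that \eqref{LG} corresponds to a transport problem in which mass may enter or leave through $\Upsilon$. These transport problems are defined when $\partial f/\partial\tau$ is a measure, which need not be the case for a continuous $f$.

The papers \cite{D,DS,G2} are the closest to ours in method. From them we take the use of $1$-Lipschitz potentials and their rays, and our linear program is a finite version of the Kantorovich dual of the problem in \cite{D}. We apply duality only to piecewise constant data, where it is linear algebra and yields a finite sum of characteristic functions of half-planes. The main point is Proposition \ref{equi}: these discontinuous functions are asymptotically equicontinuous, however large the variation of the data. This one fact gives compactness, interior continuity and the boundary condition. A related use of disjoint segments to control oscillation, for monotone data on a rectangle, appears in \cite[Section 4]{GRS}.

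Section \ref{s:pot} lists the three textbook facts we need and proves two simple lemmas on potentials. Section \ref{s:ex} contains the construction and the proof of the theorem.

\section{A relationship between total variation and Lipschitz potentials}\label{s:pot}

Throughout, $\Omega\subset\R^2$ is bounded, open and strictly convex. Thus, $\partial\Omega$ is a Lipschitz curve, and the line through two distinct points $p,q\in\partial\Omega$ meets $\Omega$ in the open segment $(p,q)$ and meets $\partial\Omega$ only at $p$ and $q$. The set $\Upsilon\subsetneq\partial\Omega$ is a closed arc or a point, and $\Gamma=\partial\Omega\setminus\Upsilon$. We orient $\partial\Omega$ counterclockwise, and write $\partial/\partial\tau$ for the derivative with respect to arc length and $\nu$ for the outer normal.

We use the following facts, see \cite[Sections 5.2 and 5.3]{EG} and \cite[Chapter 7]{Sch}.
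\begin{itemize}
\item[(F1)] If $w_n\to u$ in $L^1(\Omega)$, then $\int_\Omega|Du|\le\liminf_{n}\int_\Omega|Dw_n|$.
\item[(F2)] Every $v\in BV(\Omega)$ has a trace $Tv\in L^1(\partial\Omega)$. For $\cH^1$-a.e.\ $x\in\partial\Omega$, it is the limit of the averages of $v$ over $B(x,r)\cap\Omega$ as $r\to0$. If $z\in C^1(\R^2;\R^2)$ and $\di z=0$, then $\int_\Omega z\cdot Dv=\int_{\partial\Omega}Tv\,z\cdot\nu\,d\cH^1$.
\item[(F3)] (Lagrange multipliers.) If $\xi\in\R^d$ maximizes $c\cdot\xi$ under finitely many constraints $a_i\cdot\xi\le b_i$, then $c$ is a linear combination, with nonnegative coefficients, of those $a_i$ for which $a_i\cdot\xi=b_i$.
\end{itemize}

\begin{definition}\rm
Let $\cL$ be the set of $1$-Lipschitz functions $\vfi:\R^2\to\R$ vanishing on $\Upsilon$. For $\vfi\in\cL$ and $g\in L^1(\Gamma)$, we set
\[
 \langle g,\vfi\rangle=-\int_\Gamma g\,\frac{\partial\vfi}{\partial\tau}\,d\cH^1,
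 \qquad\text{so that}\qquad |\langle g,\vfi\rangle|\le\|g\|_{L^1(\Gamma)}.
\]
A {\it ray} of $\vfi$ is an oriented segment $[p,q]$, where $p,q\in\partial\Omega$ are distinct and $\vfi(q)-\vfi(p)=|q-p|$. It {\it begins} at $p$ and {\it ends} at $q$.
\end{definition}

The next two lemmas are standard in the transport approach, cf.\ \cite[Section 3]{G2} and \cite[Section 2]{DS}.

\begin{lemma}\label{lower}
If $v\in BV(\Omega)$ and $\vfi\in\cL$, then $\langle T_\Gamma v,\vfi\rangle\le\int_\Omega|Dv|$.
\end{lemma}

\begin{proof}
Let $\vfi_\e$ be a mollification of $\vfi$. The field $z=(-\partial_2\vfi_\e,\partial_1\vfi_\e)$ satisfies $\di z=0$, $|z|\le1$ and $z\cdot\nu=-\partial\vfi_\e/\partial\tau$. By (F2),
\[
 -\int_{\partial\Omega}Tv\,\frac{\partial\vfi_\e}{\partial\tau}\,d\cH^1\le\int_\Omega|Dv|.
\]
Since $\vfi_\e\to\vfi$ uniformly and $|\partial\vfi_\e/\partial\tau|\le1$, these derivatives converge weakly$^*$ in $L^\infty(\partial\Omega)$ to $\partial\vfi/\partial\tau$, which vanishes a.e.\ on $\Upsilon$. The claim follows by letting $\e\to0$.
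\end{proof}

\begin{lemma}\label{rays}
The rays of any $\vfi\in\cL$ have the following properties.
\begin{itemize}
\item[(i)] Every ray has at least one endpoint in $\Gamma$.
\item[(ii)] No ray begins at a point where another one ends.
\item[(iii)] Two rays with a common point in $\Omega$ coincide.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\vfi=0$ on $\Upsilon$. Let $x$ lie on the rays $[p,q]$ and $[p',q']$, with $x\ne p$ and $x\ne q'$. Being $1$-Lipschitz, $\vfi$ grows with slope exactly one along each ray. Hence,
\[
 |q'-p|\ge\vfi(q')-\vfi(p)=|q'-x|+|x-p|,
\]
so $p\neq q'$ and $x\in(p,q')\subset\Omega$. This excludes $x=q=p'$ and proves (ii). For $x\in\Omega$, it shows that both rays lie on one line, so $\{p,q\}=\{p',q'\}$. Since $p\ne q'$, we get (iii).
\end{proof}

\section{Existence of solutions, when $\Gamma$ is an arc}\label{s:ex}

Our goal is the following result, which contains \cite[Theorem 3.1]{GRS}.

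\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be bounded, open and strictly convex. Let $\Upsilon\subsetneq\partial\Omega$ be a closed arc or a point, and $\Gamma=\partial\Omega\setminus\Upsilon$. For every bounded continuous $f:\Gamma\to\R$, problem \eqref{LG} has a solution $u\in BV(\Omega)\cap C(\Omega\cup\Gamma)$, equal to $f$ at every point of $\Gamma$.
\end{theorem}

\subsection{A construction for piecewise constant data}

Let $g:\Gamma\to\R$ be locally constant outside a finite set $P$. For $p\in\Gamma$, we denote by $I_g(p)$ the closed interval whose endpoints are the one-sided limits $g(p-)$ and $g(p+)$.

\begin{proposition}\label{step}
There exist $\vfi\in\cL$ and $w\in BV(\Omega)$, defined at every point of $\Omega$, such that:
\begin{itemize}
\item[(a)] $\int_\Omega|Dw|\le\langle g,\vfi\rangle$;
\item[(b)] if $p\in\Gamma$, then $w(x)\in I_g(p)$ for all $x\in\Omega$ sufficiently close to $p$;
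\item[(c)] if $x,y\in\Omega$ and $w(x)\ne w(y)$, then $[x,y]$ meets a ray $\ell$ of $\vfi$ such that $w(x)\in I_g(p)$ for each endpoint $p$ of $\ell$ lying in $\Gamma$;
\item[(d)] $|w|\le\sup_\Gamma|g|$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1. The potential.} We set $c_p=g(p+)-g(p-)$ for $p\in\Gamma$. Elements of $\cL$ vanish at the ends of $\Gamma$, so summation by parts gives
\begin{equation}\label{parts}
 \langle g,\vfi\rangle=\sum_{p\in P}c_p\,\vfi(p)\qquad\text{for all }\vfi\in\cL.
\end{equation}
Let $X$ consist of $P$ and, for each $p\in P$, one point of $\Upsilon$ nearest to $p$. We put $\vfi=0$ on $\Upsilon$ and choose the numbers $\vfi(p)$, $p\in P$, so as to maximize the sum in \eqref{parts} under the constraints
\[
 \vfi(q)-\vfi(p)\le|q-p|\qquad\text{for all distinct }p,q\in X.
\]
These are satisfied by zero and imply $|\vfi(p)|\le\dist(p,\Upsilon)$. Hence, a maximizer exists and is $1$-Lipschitz on $P\cup\Upsilon$. McShane's formula, $\vfi(x)=\min_{y\in P\cup\Upsilon}\,(\vfi(y)+|x-y|)$, extends it to an element of $\cL$.

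A constraint holds with equality exactly when $[p,q]$ is a ray of $\vfi$. By (F3), there are finitely many distinct rays $\ell_j=[p_j,q_j]$, with endpoints in $X$, and numbers $\lambda_j>0$ such that
\begin{equation}\label{mult}
 c_p=\sum_{j:\,q_j=p}\lambda_j-\sum_{j:\,p_j=p}\lambda_j
\end{equation}
for $p\in P$. For the other points $p\in\Gamma$, both sides are zero.

{\it Step 2. The function $w$.} Let $H_j$ be the open half-plane to the left of the line directed from $p_j$ to $q_j$. Moving along $\partial\Omega$, we enter $H_j$ at $q_j$ and leave it at $p_j$. Thus, \eqref{mult} says that $\sum_j\lambda_j\chi_{H_j}$ has the same jumps along $\Gamma$ as $g$. Since $\Gamma$ is connected, there is a constant $C$ such that
\[
 w=C+\sum_j\lambda_j\chi_{H_j}
\]
equals $g$ on $\Gamma\setminus P$. Using \eqref{mult}, \eqref{parts} and $\vfi|_\Upsilon=0$, we obtain (a):
\[
 \int_\Omega|Dw|\le\sum_j\lambda_j|q_j-p_j|
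 =\sum_j\lambda_j\big(\vfi(q_j)-\vfi(p_j)\big)
 =\sum_{p\in P}c_p\,\vfi(p)=\langle g,\vfi\rangle .
\]

{\it Step 3. The values of $w$.} We fix $p\in\Gamma$ and let $J$ be the set of $j$ such that $p$ is an endpoint of $\ell_j$. For $j\notin J$, the function $\chi_{H_j}$ is constant near $p$. Hence, near $p$ we have $w=C'+\sum_{j\in J}\lambda_j\chi_{H_j}$, and these values lie in $[C',\,C'+\sum_{j\in J}\lambda_j]$. By Lemma \ref{rays}(ii), the rays $\ell_j$, $j\in J$, all begin at $p$ or all end at $p$. So along $\Gamma$, the corresponding $\chi_{H_j}$ all equal $0$ on one side of $p$ and all equal $1$ on the other. The interval above is therefore $I_g(p)$, which proves (b).

If $x,y\in\Omega$ and $w(x)\ne w(y)$, then $[x,y]$ meets one of the rays $\ell_i$. Let $\ell_j$ be the first one met on the way from $x$ to $y$, say at the point $x'$, which may be $x$ itself. By Lemma \ref{rays}(iii), the connected set $[x,x']\cup(\ell_j\cap\Omega)$ does not meet $\partial H_i$ for $i\ne j$. Hence, $w-\lambda_j\chi_{H_j}$ is constant in a neighborhood of this set. Since $\chi_{H_j}$ takes both of its values arbitrarily near each point of $\ell_j\cap\Omega$, the closure of $\Omega\cap\{w=w(x)\}$ contains $\ell_j\cap\Omega$, and so it contains $p_j$ and $q_j$. Now, (c) follows from (b).

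Finally, (d) follows from (b) if $w$ is constant in $\Omega$, and from (c) and Lemma \ref{rays}(i) otherwise.
\end{proof}

\subsection{Passage to continuous data}

Let $f$ be as in Theorem \ref{main}. We divide $\Gamma$ into $n$ arcs of equal length, and on each of them we let $g_n$ be the value of $f$ at its midpoint. Then, $|g_n|\le\sup_\Gamma|f|$, and $g_n\to f$ pointwise and in $L^1(\Gamma)$. We write $I_n=I_{g_n}$. By the continuity of $f$,
\begin{equation}\label{shrink}
 n_k\to\infty,\quad p_k\to p\in\Gamma,\quad t_k\in I_{n_k}(p_k)
 \qquad\Longrightarrow\qquad t_k\to f(p).
\end{equation}
Let $\vfi_n$ and $w_n$ be given by Proposition \ref{step} for $g=g_n$.

\begin{proposition}\label{equi}
For every $x\in\Omega\cup\Gamma$ and $\e>0$, there is $N$ such that
\begin{equation}\label{osc}
 |w_n(y)-w_n(y')|\le\e\qquad\text{for all }n\ge N\text{ and }y,y'\in\Omega\cap B(x,1/N).
\end{equation}
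\end{proposition}

\begin{proof}
Otherwise, there are $n_k\to\infty$ and points $y_k,y_k'\in\Omega$ tending to $x$, such that $t_k=w_{n_k}(y_k)$ and $t_k'=w_{n_k}(y_k')$ satisfy $|t_k-t_k'|>\e$. Proposition \ref{step}(c), applied to the pairs $(y_k,y_k')$ and $(y_k',y_k)$, gives rays $\ell_k$ and $\ell_k'$ of $\vfi_{n_k}$, both meeting $[y_k,y_k']$. After passing to a subsequence, their endpoints converge and, by the Arzel\`a--Ascoli theorem, $\vfi_{n_k}$ converges locally uniformly to some $\vfi\in\cL$. The limit segments $\ell$ and $\ell'$, possibly degenerate, contain $x$ and have their endpoints on $\partial\Omega$.

We claim that $\ell$ and $\ell'$ have a common endpoint $p\in\Gamma$. If $x\in\Gamma$, then by strict convexity $x$ is an endpoint of both. If $x\in\Omega$, then $\ell$ and $\ell'$ are not degenerate, so they are rays of $\vfi$. By Lemma \ref{rays}, they coincide and have an endpoint in $\Gamma$.

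Thus, $\ell_k$ and $\ell_k'$ have endpoints $p_k$ and $p_k'$ tending to $p$. For large $k$ these lie in $\Gamma$, because $\Gamma$ is relatively open. By the choice of the rays, $t_k\in I_{n_k}(p_k)$ and $t_k'\in I_{n_k}(p_k')$. Now, \eqref{shrink} shows that $t_k$ and $t_k'$ both tend to $f(p)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. Convergence and continuity.} We have $|w_n|\le\sup_\Gamma|f|$, so a diagonal subsequence, along which all limits below are taken, converges on a countable dense subset of $\Omega$. By \eqref{osc}, it is a Cauchy sequence at every point of $\Omega$, and its limit $u$ is continuous in $\Omega$.

Let $x\in\Gamma$ and $\e>0$, and take $N$ as in \eqref{osc}. For each $n\ge N$, Proposition \ref{step}(b) gives $y'\in\Omega\cap B(x,1/N)$ with $w_n(y')\in I_n(x)$. Hence, $\dist(w_n(y),I_n(x))\le\e$ for all $y\in\Omega\cap B(x,1/N)$. By \eqref{shrink}, we get $|u(y)-f(x)|\le\e$ for these $y$. So $u$, extended by $f$ to $\Gamma$, belongs to $C(\Omega\cup\Gamma)$.

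{\it Step 2. Minimality.} By dominated convergence, $w_n\to u$ in $L^1(\Omega)$. By Proposition \ref{step}(a), $\int_\Omega|Dw_n|\le\|g_n\|_{L^1(\Gamma)}$, which is bounded. Thus, $u\in BV(\Omega)$ by (F1), and $T_\Gamma u=f$ by Step 1 and (F2). If $v\in BV(\Omega)$ is any function with $T_\Gamma v=f$, then Proposition \ref{step}(a) and Lemma \ref{lower} yield
\[
 \int_\Omega|Dw_n|\le\langle f,\vfi_n\rangle+\langle g_n-f,\vfi_n\rangle
 \le\int_\Omega|Dv|+\|g_n-f\|_{L^1(\Gamma)}.
\]
Letting $n\to\infty$ and using (F1), we conclude that $\int_\Omega|Du|\le\int_\Omega|Dv|$.
\end{proof}

\begin{remark}\rm
A point has zero $\cH^1$ measure. Hence, taking $\Upsilon$ to be a point in Theorem \ref{main}, we obtain a solution of the least gradient problem with data $f\in C(\partial\Omega)$ on the whole boundary. For strictly convex planar domains, this gives an independent proof of the existence of a minimizer, first shown in \cite{SWZ}.
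\end{remark}

\end{document}
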